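\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}
\usepackage{dsfont}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Strong mixing of Markov chains in random environments:\\ a short proof without coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Truquet's theorem that a Markov chain in a strongly mixing environment is strongly mixing under a random Doeblin condition. A single contraction estimate, applied once to a future event and once to a past event, replaces both events by functions of the environment. No second chain is constructed, and no description of the stationary solution is needed. The resulting bound is smaller than the original one, and the same argument covers iterated random maps on a finite set. As a complement, we show that polynomial mixing rates are inherited with no loss and that a geometric rate gives the rate $\exp(-cn/\log n)$.
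\end{abstract}

\section{Introduction}

Autoregressive models for categorical data usually involve external regressors. When these are strictly exogenous, the response is a time-inhomogeneous Markov chain once the regressors are given, that is, a Markov chain in a random environment. See \citet{FT} for models of this kind and \citet{Kifer} for their stationary solutions under a Doeblin condition. Inference in such models often relies on limit theorems for strongly mixing sequences \citep{Doukhan}, so one needs to know that mixing passes from the regressors to the response.

This was proved by \citet{Truquet}, Theorem~1. The proof builds a second chain on the same probability space. It splits the $m$-step kernels, fills in the intermediate times with conditional distributions, and sums the probabilities that the two chains disagree. It also uses Kifer's description of the stationary solution. Later works treat more general chains and also proceed by coupling. \citet{Lovas} removed the sum over time, for chains written as random iterations with a coupling property. \citet{LT} extended this to $m$-step kernels and random drift and minorization parameters, and reached the stationary solution through a further forward coupling. \citet{LRT} combined a coupling with Bernstein inequalities to get better rates. The work closest to ours in method is \citet{Hafouta}, which builds on \citet{HW}. For $\psi$-type mixing environments, it constructs the invariant random measures from the Doeblin condition without coupling. It then approximates them by finite products of kernels in order to bound correlations between functions of single time points.

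Our purpose is to prove Truquet's theorem with neither a coupling nor the invariant measures. We first fix the notation. For two sigma-fields $\mathcal F$ and $\mathcal G$, and for a stationary process $V=(V_t)_{t\in\Z}$, put
$$\alpha(\mathcal F,\mathcal G)=\sup_{A\in\mathcal F,\,B\in\mathcal G}\left|\Cov(\mathds 1_A,\mathds 1_B)\right|,\qquad \alpha_V(n)=\alpha\left(\sigma(V_t:t\le 0),\sigma(V_t:t\ge n)\right).$$
Strong mixing means that $\alpha_V(n)\to0$. The integer part of $x$ is written $[x]$.

The idea is the following. Let $X$ be the environment, $Y$ the chain and $V_t=(X_t,Y_t)$. Given $X$, the probability of an event hardly depends on the state of the chain a long time before that event. Freezing this state at an arbitrary point leaves a function of finitely many values of $X$. We do this for a future event and \emph{also for a past event}. Their covariance then becomes a covariance between two functions of $X$, up to twice the error made by freezing. Treating the past like the future is what makes any knowledge of the stationary solution unnecessary.

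The ingredients are not new. The contraction of oscillations by a Markov kernel is classical, see \citet{Dobrushin}. Restarting the chain at an intermediate time is the idea of \citet{Truquet}, and the recursion in Step~3 below is that of Lemma~1 in the same paper. Everything we use is proved here.

Section~\ref{s2} contains the main theorem and its proof. Section~\ref{s3} deduces the companion result for random maps, Theorem~3 of \citet{Truquet}, which was originally proved separately. Section~\ref{s4} sharpens the rates and is not needed for either theorem. Two elementary covariance bounds are recalled in the Appendix. The infinite memory models of \citet{Truquet} are not considered here.

\section{Mixing bounds for Markov chains in random environments}\label{s2}

Let $E$ and $F$ be Polish spaces. For $x\in F$, let $P_x$ be a Markov kernel on $E$, with $(x,y)\mapsto P_x(y,D)$ measurable for every Borel set $D$. We consider a stationary process $V_t=(X_t,Y_t)$, $t\in\Z$, with values in $F\times E$, such that
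\begin{equation}\label{model}
\P\left(Y_{t+1}\in D\mid\mathcal H_t\right)=P_{X_t}(Y_t,D)\quad\text{a.s.},\qquad \mathcal H_t=\sigma\left((X_i)_{i\in\Z},(Y_i)_{i\le t}\right).
\end{equation}
By stationarity and martingale convergence, it is equivalent to condition only on $X$ and $Y_0,\ldots,Y_t$ for $t\geq 0$. Fix an integer $m\ge1$ and write
$$Z_t=(X_t,\ldots,X_{t+m-1}),\qquad Q_t=P_{X_t}\cdots P_{X_{t+m-1}}.$$
We work under two assumptions.

\begin{description}
\item[A1] The environment $X=(X_t)_{t\in\Z}$ is strongly mixing.
\item[A2] There are probability measures $\nu_z$ on $E$, $z\in F^m$, and a measurable map $z\mapsto\eta_z\in[0,1]$ such that $\rho:=1-\E\eta_{Z_0}<1$ and, almost surely,
$$Q_0(y,D)\ge\eta_{Z_0}\nu_{Z_0}(D)\quad\text{for all }y\in E\text{ and all Borel sets }D.$$
\end{description}

In \citet{Truquet}, $\eta$ takes its values in $(0,1)$. Allowing the values $0$ and $1$ costs nothing and will be useful in Section~\ref{s3}.

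\begin{theo}\label{main}
Under {\bf A1-A2}, the process $V$ is strongly mixing and the following statements hold.
\begin{enumerate}
\item For $1\le r\le n-1$ and $s=[(n-r)/m]$,
\begin{equation}\label{bound}
\alpha_V(n)\le\alpha_X(r)+2\inf_{j\ge1}\left\{\rho^{[s/j]}+\frac{\alpha_X\left((j-1)m+1\right)}{1-\rho}\right\}.
\end{equation}
\item If $\alpha_X(n)=O(n^{-\kappa})$ with $\kappa>0$, then $\alpha_V(n)=O(n^{-\kappa'})$ for all $\kappa'\in(0,\kappa)$. If $\alpha_X(n)=O(\kappa^n)$ with $\kappa\in(0,1)$, then $\alpha_V(n)=O\big(\overline\kappa^{\sqrt n}\big)$ for some $\overline\kappa\in(0,1)$.
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item Theorem~\ref{main} contains Theorem~1 of \citet{Truquet}. With $s_t=[(t-r)/m]$, the bound stated there is
$$\alpha_V(n)\le4\alpha_X(r)+2\sum_{t\ge n}\inf_{1\le j\le s_t-1}\left\{\rho^{[s_t/j]}+4\frac{\alpha_X\left((j-1)m+1\right)}{1-\rho}\right\}.$$
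The term $t=n$ of this series already dominates the infimum in (\ref{bound}). The polynomial rate stated there is $O(n^{1-\kappa'})$ for $1<\kappa'<\kappa$, and the rate in the geometric case is the same as ours.
\item For the existence of a stationary solution of (\ref{model}), which is the setting of the theorem rather than one of its claims, see \citet{Kifer}. Our proof applies to any such solution and uses only (\ref{model}).
\end{enumerate}

\paragraph{Proof of Theorem \ref{main}}
Fix a point $y_*\in E$ and set
$$\gamma_t=1-\eta_{Z_t},\qquad u_s=\E\left(\gamma_0\gamma_m\cdots\gamma_{(s-1)m}\right),\qquad u_0=1.$$

\medskip\noindent
\emph{Step 1: freezing the state.}
By {\bf A2} and stationarity, almost surely, every $Q_t(y,\cdot)-\eta_{Z_t}\nu_{Z_t}$ is a nonnegative measure of mass $\gamma_t$. So if a measurable function $h$ takes its values in a compact interval $I$, then $Q_th$ takes its values in the interval $\eta_{Z_t}\nu_{Z_t}(h)+\gamma_tI$, whose length is $\gamma_t$ times that of $I$.

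Let $C\in\sigma(V_a,\ldots,V_b)$, say $\mathds 1_C=\phi(X_a,\ldots,X_b,Y_a,\ldots,Y_b)$ with $0\le\phi\le1$, and put
$$h(y_a)=\int\phi(X_a,\ldots,X_b,y_a,\ldots,y_b)\,P_{X_a}(y_a,dy_{a+1})\cdots P_{X_{b-1}}(y_{b-1},dy_b).$$
By (\ref{model}), $\P(C\mid\mathcal H_{a-sm})=Q_{a-sm}\cdots Q_{a-2m}Q_{a-m}h\,(Y_{a-sm})$. Let $g_C$ be the same expression with $y_*$ in place of $Y_{a-sm}$. Since $h$ takes its values in $[0,1]$, the two expressions differ by at most $\gamma_{a-sm}\cdots\gamma_{a-2m}\gamma_{a-m}$. Thus $g_C$ is a $[0,1]$-valued measurable function of $X_{a-sm},\ldots,X_b$, and
\begin{equation}\label{freeze}
\E\left|\P(C\mid\mathcal H_{a-sm})-g_C\right|\le u_s.
\end{equation}

\medskip\noindent
\emph{Step 2: freezing the future and the past.}
Let $A\in\sigma(V_{-k},\ldots,V_0)$ and $B\in\sigma(V_n,\ldots,V_{n+k})$. Since $n-sm\ge r$, we have $A\in\mathcal H_{n-sm}$, and $g_B$ is a function of $(X_t)_{t\ge r}$. In particular $g_B$ is measurable with respect to every $\mathcal H_t$. Moreover $g_A$ is a function of $(X_t)_{t\le0}$. Hence (\ref{freeze}) and Lemma~\ref{cov} give
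\begin{align*}
\left|\Cov(\mathds 1_A,\mathds 1_B)\right|&=\left|\Cov\left(\mathds 1_A,\P(B\mid\mathcal H_{n-sm})\right)\right|\\
&\le\left|\Cov(\mathds 1_A,g_B)\right|+u_s\\
&=\left|\Cov\left(\P(A\mid\mathcal H_{-k-sm}),g_B\right)\right|+u_s\\
&\le\left|\Cov(g_A,g_B)\right|+2u_s\;\le\;\alpha_X(r)+2u_s.
\end{align*}
The bound does not depend on $k$, and events that involve finitely many coordinates approximate all others in probability. Therefore
\begin{equation}\label{key}
\alpha_V(n)\le\alpha_X(r)+2u_s.
\end{equation}

\medskip\noindent
\emph{Step 3: bounding $u_s$.}
Let $i\ge0$ and $j\ge1$. In the product defining $u_{i+j}$, keep only the first $i$ factors, which depend on $(X_t)_{t\le im-1}$, and the last one, which depends on $(X_t)_{t\ge(i+j-1)m}$. Lemma~\ref{cov} gives
\begin{equation}\label{rec}
u_{i+j}\le\rho\,u_i+\alpha_X\left((j-1)m+1\right).
\end{equation}
Iterating from $u_0=1$, we get $u_s\le u_{j[s/j]}\le\rho^{[s/j]}+\alpha_X\left((j-1)m+1\right)/(1-\rho)$. With (\ref{key}), this proves (\ref{bound}).

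Finally, take $r=[n/2]$ and $j=\lceil n^\ell\rceil$ in (\ref{bound}), with $0<\ell<1$. Since $(j-1)m+1\ge j$ and $[s/j]\sim n^{1-\ell}/(2m)$, there is $c>0$ such that
$$\alpha_V(n)\le\alpha_X([n/2])+\frac{2}{1-\rho}\,\alpha_X\big(\lceil n^\ell\rceil\big)+O\big(e^{-cn^{1-\ell}}\big).$$
This tends to $0$. The choices $\ell=\kappa'/\kappa$ and $\ell=1/2$ give the two rates in point~2. $\square$

\section{Mixing bounds for random maps of a finite set}\label{s3}

Now let $E$ be finite and let $(\zeta_t)_{t\in\Z}$ be a stationary process in $\R^e$. For $x\in\R^e$, let $\Phi_x:E\to E$ be a map that depends measurably on $x$. We consider the recursion
\begin{equation}\label{maps}
Y_t=\Phi_{\zeta_t}(Y_{t-1}),\qquad t\in\Z,
\end{equation}
and write $\Phi_a^b=\Phi_{\zeta_b}\circ\cdots\circ\Phi_{\zeta_a}$ for $a\le b$. The Doeblin condition is replaced by a coalescence condition.

\begin{description}
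\item[B1] For some $m\ge1$, we have $\rho:=\P\left(\Phi_1^m\text{ is not constant}\right)<1$.
\end{description}

\begin{theo}\label{second}
Assume that $\zeta$ is ergodic and that {\bf B1} holds.
\begin{enumerate}
\item The recursion (\ref{maps}) has an almost surely unique solution, and $W_t=(\zeta_t,Y_t)$ is stationary and ergodic.
\item If $\zeta$ is strongly mixing, so is $W$. For $1\le r\le n-1$ and $s=[(n-r)/m]$,
$$\alpha_W(n)\le\alpha_\zeta(r+1)+2\inf_{j\ge1}\left\{\rho^{[s/j]}+\frac{\alpha_\zeta\left((j-1)m+1\right)}{1-\rho}\right\}.$$
\item Point~2 of Theorem~\ref{main} holds with $\zeta$ and $W$ in place of $X$ and $V$.
\end{enumerate}
\end{theo}

\paragraph{Note.} This contains Theorem~3 of \citet{Truquet}, by the same comparison as in Note~1 above and because $\alpha_\zeta$ is non-increasing. The argument for the first point is the usual backward one, as in that paper and in \citet{PW}.

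\paragraph{Proof of Theorem \ref{second}}
\begin{enumerate}
\item By the ergodic theorem, almost surely, $\Phi_a^{a+m-1}$ is constant for infinitely many $a<0$. So for each $t$, once $-a$ is large enough, $\Phi_a^t$ is constant and its value does not depend on $a$. Call this value $Y_t$. It solves (\ref{maps}), and any solution $Y'$ satisfies $Y'_t=\Phi_a^t(Y'_{a-1})=Y_t$. As $Y_t$ is a fixed measurable function of $(\zeta_{t-i})_{i\ge0}$, the process $W$ is stationary and ergodic.
\item Put $X_t=\zeta_{t+1}$ and let $P_x(y,\cdot)$ be the Dirac mass at $\Phi_x(y)$, so that (\ref{model}) holds. Then {\bf A2} holds with $\eta_{Z_0}$ the indicator that $\Phi_1^m$ is constant and $\nu_{Z_0}$ the Dirac mass at $\Phi_1^m(y_*)$. We may assume $s\ge1$, the bound being trivial otherwise. Apply the proof of Theorem~\ref{main} to $W_t=(X_{t-1},Y_t)$ instead of $V_t$. In Step~1, $h$ now depends on $X_{a-1},\ldots,X_{b-1}$, so $g_C$ is a function of $X_{a-sm},\ldots,X_{b-1}$. In Step~2, $g_A$ is then a function of $(X_t)_{t\le-1}$, and $\alpha_X(r)$ becomes $\alpha_X(r+1)$. Step~3 is unchanged, and $\alpha_X=\alpha_\zeta$.
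\item The same choices of $r$ and $j$ as before give the rates. $\square$
\end{enumerate}

\section{Sharper rates}\label{s4}

Inequality (\ref{key}) reduces the question of rates to the sequence $(u_s)$. One can do better than in Step~3 by letting the gap $j$ vary during the iteration.

\begin{prop}\label{sharp}
Assume {\bf A1-A2}.
\begin{enumerate}
\item If $\alpha_X(n)=O(n^{-\kappa})$ with $\kappa>0$, then $\alpha_V(n)=O(n^{-\kappa})$.
\item If $\alpha_X(n)=O(\kappa^n)$ with $\kappa\in(0,1)$, then $\alpha_V(n)=O\left(e^{-cn/\log n}\right)$ for some $c>0$.
\end{enumerate}
The same holds for $\zeta$ and $W$ in the setting of Theorem~\ref{second}.
\end{prop}

\paragraph{Note.} The first rate cannot be improved, since $\alpha_V\ge\alpha_X$. We do not claim that the second is optimal. Under different hypotheses, which allow a local minorization, \citet{LRT} obtain the rates $(\log n/n)^\kappa$ and $\exp\left(-cn/(\log n\log\log n)\right)$. The doubling used for the second point is in the spirit of the Cantor-type blocks of \citet{MPR}.

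\paragraph{Proof of Proposition \ref{sharp}}
By (\ref{key}), or its version for $W$, with $r=[n/2]$, it suffices to prove these rates for the non-increasing sequence $(u_s)$.
\begin{enumerate}
\item Choose $\epsilon\in(0,1)$ such that $\theta:=\rho(1-\epsilon)^{-\kappa}<1$, and set $w_s=s^\kappa u_s$. For $s\ge1/\epsilon$, the integer $j=[\epsilon s]$ satisfies $j\ge\epsilon s/2$ and $s-j\ge(1-\epsilon)s$. So (\ref{rec}) gives
$$w_s\le\theta w_{s-j}+s^\kappa\alpha_X(j)\le\theta w_{s-j}+K$$
for a constant $K$. By induction, $w_s\le\max\left\{\epsilon^{-\kappa},K/(1-\theta)\right\}$ for all $s$.
\item In the product defining $u_{2s+j}$, keep only the first $s$ and the last $s$ factors. Lemma~\ref{cov} gives $u_{2s+j}\le u_s^2+\alpha_X(j)$. Since $u_s\to0$ by Step~3, we can choose an integer $L$ such that $u_L\le e^{-1}/2$ and $\alpha_X(Li)\le e^{-i}/4$ for all $i\ge1$. Let $s_k=L(k+1)2^k$, so that $s_{k+1}=2s_k+L2^{k+1}$. By induction, $u_{s_k}\le\exp(-2^k)/2$ for all $k\ge0$. For $s_k\le s<s_{k+1}$, we have $k\le\log_2s$ and $2^k>s/(2L(k+2))$. Hence
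$$u_s\le\exp\left(-\frac{s}{2L(2+\log_2s)}\right),\qquad s\ge L.\quad\square$$
\end{enumerate}

\section{Appendix}

\begin{lem}\label{cov}
If $U$, $T$ and $T'$ are random variables with values in $[0,1]$, then
$$\left|\Cov(U,T)\right|\le\alpha\left(\sigma(U),\sigma(T)\right),\qquad\left|\Cov(U,T)-\Cov(U,T')\right|\le\E|T-T'|.$$
\end{lem}

\paragraph{Proof of Lemma \ref{cov}}
By Fubini's theorem, $\Cov(U,T)=\int_0^1\int_0^1\Cov\left(\mathds 1_{\{U>u\}},\mathds 1_{\{T>t\}}\right)du\,dt$, which gives the first bound. For the second, the difference equals $\E\left[(U-\E U)(T-T')\right]$, and $|U-\E U|\le1$. $\square$

\end{document}
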